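\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{claim}[equation]{Claim}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\DB}{\underline{\Omega}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
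\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\lot}{\otimes^{\mathbf{L}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Secant varieties of a surface]{Higher Du Bois singularities of all secant varieties of a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the higher Du Bois and higher rational type of every secant variety $\sigma_k$ of a sufficiently positively embedded smooth projective surface. These varieties are always pre-$1$-Du Bois, and they are $1$-Du Bois exactly when the surface is regular. For $p\geq 2$, the locus where $\sigma_k$ is not pre-$p$-Du Bois is precisely $\sigma_{k-2}$. We compute the Du Bois complex of one-forms explicitly and deduce a Bott type vanishing theorem for reflexive one-forms. The obstruction in degree two persists in all higher dimensions. The proof replaces a log resolution by a Koszul resolution of the secant variety in the $h$-topology.
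\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP(H^0(L))$ be a smooth complex projective variety of dimension $n$. Its $k$-th secant variety $\sigma_k=\sigma_k(X,L)$ is the closure of the union of the linear spaces spanned by $k$ points of $X$. Thus $\sigma_1=X$, and we put $\sigma_0=\emptyset$. When $L$ is positive, $\sigma_k$ is singular along $\sigma_{k-1}$. These singularities are not isolated and are usually far from complete intersections, which makes them a natural test for the Hodge theory of singular varieties.

For the variety $\sigma_2$ of secant lines, normality is due to Ullery \cite{Ull} and the Du Bois property to Chou and Song \cite{CS}. Ein, Niu and Park \cite{ENP} treated all secant varieties of curves. For surfaces, Choi, Lacini, Park and Sheridan proved the following.

\begin{theorem}[{\cite[Theorem A]{CLPS}}]\label{clps}
Let $X$ be a surface, let $k\geq 2$, and let $L$ be sufficiently positive. Then $\sigma_k$ is normal and Du Bois. It is Cohen--Macaulay if and only if $H^1(\cO_X)=0$, and it has rational singularities if and only if $H^1(\cO_X)=H^2(\cO_X)=0$.
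\end{theorem}

Here and below, a statement holds for \emph{sufficiently positive} $L$ if, given $k$ and an ample line bundle $A$, there is $d_0$ such that it holds for $L=dA+A'$ whenever $d\geq d_0$ and $A'$ is nef.

Du Bois and rational singularities are the first steps of two hierarchies, defined by the graded pieces $\DB^p$ of the Du Bois complex and by their duals. Outside the local complete intersection case these hierarchies were introduced in \cite{SVV}; we recall them in \S\ref{hodge}. Olano, Raychaudhury and Song \cite{ORS} raised the problem of placing secant varieties in them, and solved it for $k=2$. For positive $L$ they showed that every $\DB^p_{\sigma_2}$ is a sheaf, and that $\sigma_2$ is $p$-Du Bois exactly when $p\leq n/2$ and $H^i(\cO_X)=0$ for $1\leq i\leq p$. Later work on local cohomology and intersection cohomology \cite{OR,Bro,CDOR} concerns secant lines, or secant varieties of curves. See also \cite{KPR} for determinantal varieties.

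Secant lines and curves are the cases in which an explicit log resolution is at hand. For a surface and $k\geq 3$ there is still a resolution by a projective bundle over the Hilbert scheme $X^{[k]}$. However, its exceptional divisor does not have normal crossings, and its fibers are Quot schemes of arbitrary zero-dimensional complete intersection ideals. In this article we solve the problem of \cite{ORS} for surfaces and all $k$. Except in Theorem \ref{D}, the statements of this introduction assume that
\[
\text{$X$ is a smooth projective surface, $k\geq 2$, and $L$ is sufficiently positive.}
\]

\medskip
\noindent\textbf{Higher Du Bois singularities.} A variety is pre-$p$-Du Bois if $\DB^0,\dots,\DB^p$ have no higher cohomology sheaves. Our main result decides this condition at every point of $\sigma_k$ and for every $p$.

\begin{introthm}\label{A}
\leavevmode
\begin{enumerate}
\item The singularities of $\sigma_k$ are pre-$1$-Du Bois.
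\item For every $p\geq 2$, the locus where $\sigma_k$ is not pre-$p$-Du Bois is exactly $\sigma_{k-2}$.
\end{enumerate}
\end{introthm}

The $p$-Du Bois condition also involves the natural maps $\delta_i\colon\cH^0(\DB^i_{\sigma_k})\to\Omega^{[i]}_{\sigma_k}$ to the sheaves of reflexive forms. For one-forms we find the cokernel exactly.

\begin{introthm}\label{B}
There is an exact sequence of sheaves
\[
0\longrightarrow\DB^1_{\sigma_k}\xrightarrow{\ \delta_1\ }\Omega^{[1]}_{\sigma_k}\longrightarrow H^0(\Omega^1_X)\otimes\cO_{\sigma_{k-1}}\longrightarrow 0 .
\]
For $p\geq 1$, the maps $\delta_1,\dots,\delta_p$ are all isomorphisms if and only if $H^i(\cO_X)=0$ for $1\leq i\leq p$.
\end{introthm}

Since the singular locus has codimension three, this completes the classification.

\begin{introcor}\label{C}
Let $p\geq 1$. Then $\sigma_k$ is $p$-Du Bois if and only if $p=1$ and $H^1(\cO_X)=0$.
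\end{introcor}

The obstruction in Theorem \ref{A}(2) is not special to surfaces, and it needs very little positivity. Thus the vanishing theorem of \cite{ORS} does not extend beyond secant lines in any dimension $n\geq2$.

\begin{introthm}\label{D}
Let $X$ be a smooth projective variety of dimension $n\geq 2$, let $L$ be very ample, and let $k\geq 3$. Suppose that $L-2kA$ is effective for some line bundle $A$ with $h^0(A)\geq 2$. Then $\sigma_k$ is not pre-$2$-Du Bois at any point of $\sigma_{k-2}$.
\end{introthm}

\medskip
\noindent\textbf{Higher rational singularities.} On the dual side the answer does not depend on $k$, and it agrees with the one found in \cite{ORS} for $k=2$.

\begin{introthm}\label{E}
The variety $\sigma_k$ is not pre-$1$-rational at any point of $\sigma_{k-1}$.
\end{introthm}

\medskip
\noindent\textbf{Some examples.}

\begin{example}[Ternary forms]
For $d\gg k$, the variety of ternary forms of degree $d$ and border rank at most $k$ has rational and $1$-Du Bois singularities. It is pre-$2$-Du Bois only for $k\leq 2$.
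\end{example}

\begin{example}[Trivial canonical bundle]
For a K3 surface, $\sigma_k$ is Cohen--Macaulay and $1$-Du Bois, but its singularities are not rational. For an abelian surface, $\sigma_k$ is pre-$1$-Du Bois but not $1$-Du Bois, and $\coker\delta_1\cong\cO_{\sigma_{k-1}}^{\oplus 2}$.
\end{example}

\medskip
\noindent\textbf{Consequences.} We prove Theorem \ref{A}(1) for the affine cone over $\sigma_k$, vertex included. This gives a vanishing theorem in all positive degrees, with no hypothesis on the cohomology of $X$.

\begin{introcor}[Bott vanishing for one-forms]\label{F}
For all $i>0$ and $w>0$,
\[
H^i(\sigma_k,\DB^1_{\sigma_k}(w))=H^i(\sigma_k,\Omega^{[1]}_{\sigma_k}(w))=0 .
\]
\end{introcor}

We also obtain a formula for the $h$-differentials on the cone. They are the direct image of the tautological sheaf of double schemes on $X^{[k]}$, which is the sheaf occurring in Terracini's lemma (Theorem \ref{cone}).

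\medskip
The proof of Theorem \ref{A}(1) has three steps. First, we factor the resolution of the cone through a variety $W_k$ that remembers only the cycle of a subscheme, and we resolve the cone in the $h$-topology by a Koszul complex with terms $X^r\times W_l$. Second, we compute the cotangent sheaf of the secant map. Together with a splitting criterion of Kov\'acs \cite{Kov25}, this shows that each $W_l$ is pre-$1$-Du Bois. Third, we use Haiman's polygraph theorem \cite{Hai} to evaluate the Koszul complex, which reduces the result to Serre vanishing on finitely many powers of $X$.

We do not make the positivity of $L$ effective. Nor do we decide when $\sigma_k$ is pre-$1$-Du Bois for $n\geq3$ and $k\geq 3$.

Sect.~\ref{prelim} contains the background and the constructions on Hilbert schemes. Theorems \ref{A}, \ref{B}, \ref{D} and their corollaries are proved in Sect.~\ref{db}, and Theorem \ref{E} in Sect.~\ref{rat}.

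\section{Preliminaries}\label{prelim}

We work over $\CC$. Projective bundles parametrize quotients, and $\pr$ denotes a projection that is clear from the context. By Serre vanishing we mean Fujita's version, which is uniform in a nef twist, or its relative form \cite{Kee}.

\subsection{Hodge theory}\label{hodge}

\begin{definition}[\cite{SVV}]
Let $T$ be a variety of dimension $d$.
\begin{enumerate}
\item $T$ is \emph{pre-$p$-Du Bois} if $\cH^j(\DB^i_T)=0$ for $j>0$ and $i\leq p$.
\item $T$ is \emph{$p$-Du Bois} if in addition it is seminormal, its singular locus has codimension at least $2p+1$, and $\cH^0(\DB^i_T)$ is reflexive for $i\leq p$.
\item $T$ is \emph{pre-$p$-rational} if $\bR\mathcal{H}om(\DB^{d-i}_T,\omega_T^\bullet)[-d]$ is concentrated in degree zero for $i\leq p$.
\end{enumerate}
\end{definition}

By \cite[Theorem 7.12]{HJ}, $\DB^p_T$ is the derived direct image on the Zariski site of the sheaf $\Omega^p_h$ of $h$-differentials. The sheaf $\cH^0(\DB^p_T)=\Omega^p_h|_T$ is torsion-free, and its sections pull back along arbitrary morphisms. Fix an injective resolution $\mathsf I^\bullet$ of $\Omega_h^p$ by $h$-sheaves of $\QQ$-vector spaces. Then $\mathsf I^\bullet(T)$ is a model for $\bR\Gamma(T,\DB^p_T)$ that is strictly functorial in $T$. We use the K\"unneth formula for products with a smooth variety without comment, as well as the following results.

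\begin{theorem}\label{known}
Let $T$ be a variety and $g\colon\widetilde T\to T$ a resolution.
\begin{enumerate}
\item \textup{(\cite{Kov99}, \cite{KS})} If $T$ has rational singularities, then it is Du Bois and the natural maps $\cH^0(\DB^p_T)\to g_*\Omega^p_{\widetilde T}\to\Omega^{[p]}_T$ are isomorphisms for all $p$.
\item \textup{(\cite{Kov25}; see also \cite[Theorem 6.2]{NN})} If $T$ is Du Bois and $\cH^0(\DB^1_T)\to\DB^1_T$ has a left inverse, then $T$ is pre-$1$-Du Bois.
\item \textup{(\cite{Fle})} If $T$ is normal and smooth in codimension two, then $g_*\Omega^1_{\widetilde T}=\Omega^{[1]}_T$.
\item \textup{(\cite{Ste})} If $g$ is an isomorphism outside a closed subvariety $S\subset T$, and $Z=g^{-1}(S)_{\mathrm{red}}$ is a simple normal crossing divisor, then there is an exact triangle
\[
\bR g_*\Omega^p_{\widetilde T}(\log Z)(-Z)\to\DB^p_T\to\DB^p_S\xrightarrow{+1}.
\]
\end{enumerate}
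\end{theorem}

\subsection{Secant varieties and Hilbert schemes}\label{sec}

Unless stated otherwise, $X$ is a smooth projective surface, $k\geq2$ is fixed, $L$ is sufficiently positive, and $V=H^0(X,L)$. In particular $L$ is $(2k-1)$-very ample.

\subsubsection{The cones and their partial resolutions}
Write $H_l=X^{[l]}$, and let $\mu\colon H_l\to X^{(l)}$ be the Hilbert--Chow morphism. For $l\geq1$ its fibers have dimension at most $l-1$. Let $\cZ_l\subset X\times H_l$ be the universal family, with ideal $\cI_l$. Set
\[
E_l=\pr_*(L\otimes\cO/\cI_l),\qquad J_l=\pr_*(L\otimes\cO/\cI_l^2).
\]
For $l\leq k$ both are quotients of $V\otimes\cO_{H_l}$, by Serre vanishing. Put $M_l=\ker(V\otimes\cO\to E_l)$ and
\[
B_l=\Spec_{H_l}\Sym E_l\subset H_l\times V^\vee ,
\]
with projections $\pi\colon B_l\to H_l$ and $\alpha\colon B_l\to V^\vee$. The image $Y_l=\alpha(B_l)$ is the affine cone over $\sigma_l$. It has dimension $3l$, and $Y_0=\{0\}$. By the Embedding Theorem of \cite{CLPS} and its corollary, $\alpha$ is an isomorphism over $Y_l\setminus Y_{l-1}$, and the singular locus of $\sigma_l$ is $\sigma_{l-1}$.

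For subschemes $\xi,\eta$ of length at most $k$, the spans satisfy $\langle\xi\rangle\cap\langle\eta\rangle=\langle\xi\cap\eta\rangle$, because $\xi\cup\eta$ imposes independent conditions on $V$. So for each $\varphi\in Y_k$ there is a unique smallest subscheme $\xi_\varphi$ of length at most $k$ whose span contains $\varphi$.

Let $\cZ_l^m\subset X^m\times H_l$ be the $m$-fold fiber power of $\cZ_l$ over $H_l$. It is reduced, being finite, flat and generically \'etale over $H_l$. Its image is the reduced subscheme
\[
\Pi^m_l=\{(x_1,\dots,x_m,c)\mid x_i\in\Supp c\text{ for all }i\}\subset X^m\times X^{(l)} .
\]

\begin{theorem}[Haiman]\label{haiman}
For all $l,m\geq0$ one has $\bR(\mathrm{id}\times\mu)_*\cO_{\cZ^m_l}=\cO_{\Pi^m_l}$.
\end{theorem}

For $X=\CC^2$, this is the $\fS_l$-invariant part of \cite[Theorem 2.1]{Hai}. That theorem says that the tensor product of the Procesi bundle with $m$ tautological bundles has no higher cohomology, and that its sections form the coordinate ring of the polygraph. The statement is \'etale local on $X^{(l)}$, so it holds on any smooth surface; compare \cite{Sca}.

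It follows that $R^i\mu_*\Sym E_l=0$ for $i>0$, and that the algebra $\mu_*\Sym E_l$ is generated in degree one. By Serre vanishing, $V$ generates $\mu_*E_l=\pr_*(L\otimes\cO_{\Pi^1_l})$. Hence for $l\leq k$,
\[
W_l=\Spec_{X^{(l)}}\mu_*\Sym E_l
\]
is a closed subvariety of $X^{(l)}\times V^\vee$. The natural map $g\colon B_l\to W_l$ is a resolution with $\bR g_*\cO=\cO$, so \emph{$W_l$ has rational singularities}. A finite subscheme can be enlarged at any point of $X$, and therefore
\begin{equation}\label{points}
W_l=\{(c,\varphi)\mid \varphi\in Y_l,\ c\geq[\xi_\varphi]\}.
\end{equation}
In particular there are finite morphisms
\[
\iota\colon X\times W_{l-1}\to W_l,\qquad (x,c,\varphi)\mapsto(x+c,\varphi).
\]
We identify quasi-coherent sheaves on $B_l$ and $W_l$ with their direct images on $H_l$ and $X^{(l)}$.

\subsubsection{Nested Hilbert schemes}
Fix $1\leq l\leq k$, and let $N=X^{[l-1,l]}$. It has projections $f_-\colon N\to H_{l-1}$ and $f_+\colon N\to H_l$, a residual point map $\rho\colon N\to X$, and a line bundle $\cL$ with fiber $I_\xi/I_\eta$ at $\xi\subset\eta$. There is an exact sequence
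\begin{equation}\label{taut}
0\to\cL\otimes\rho^*L\to f_+^*E_l\to f_-^*E_{l-1}\to0 .
\end{equation}
We use the following facts, for which see \cite[\S\S2--3]{ES}.
\begin{itemize}
\item $N$ is smooth and irreducible of dimension $2l$.
\item The map $\beta=(\rho,f_-)$ identifies $N$ with $\PP(\cI_{l-1})$, which is the blow-up of $X\times H_{l-1}$ along $\cZ_{l-1}$. For $l\geq2$ its exceptional divisor $F$ is irreducible, and $\cL=\cO(1)=\cO(-F)$.
\item The map $\nu=(\rho,f_+)$ identifies $N$ with $\PP(\omega_{\cZ_l/H_l})$, with tautological quotient $\cL^{-1}$. In particular $\cZ_l$ is smooth over the locus of Gorenstein schemes.
\end{itemize}
Choose a locally free resolution $0\to\cA\to\cB\to\cI_l\to0$ on $X\times H_l$, with ranks $r\geq2$ and $r+1$. The Koszul computations in the next two lemmas are of a standard kind; compare \cite{Neg}.

\begin{lemma}\label{sym2}
The $\fS_2$-invariant summand of $\cI_l\lot\cI_l$ is $\cI_l^2$.
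\end{lemma}

\begin{proof}
This summand is the complex $\Lambda^2\cA\to\cA\otimes\cB\to\Sym^2\cB$, in degrees $-2,-1,0$. The variety $X^{[l,l+1]}=\PP(\cI_l)$ is cut out of $\PP(\cB)$ by a regular section of $\cA^\vee(1)$. By the Koszul resolution, our complex is the derived direct image of $\cO_{\PP(\cI_l)}(2)$. It is therefore a torsion-free sheaf of rank one, placed in degree zero, and it surjects onto $\cI_l^2$.
\end{proof}

Put $\Omega_-=\Omega^1_{N/H_{l-1}}$ and $C_l=\pr_*(L\otimes\cI_l/\cI_l^2)=\ker(J_l\to E_l)$.

\begin{lemma}\label{nested}
The natural map $\Omega^1_{H_l}\to\bR f_{+*}\Omega_-$ is an isomorphism, and
\[
\bR f_{+*}(\Omega_-\otimes\cL\otimes\rho^*L)\cong C_l .
\]
\end{lemma}

\begin{proof}
Write $\omega=\omega_{\cZ_l/H_l}=\coker(\cB^\vee\to\cA^\vee)\otimes\omega_X$. Then $N$ is cut out of $\PP(\cA^\vee)$ by a regular section of $\cB(1)$, and $\cO_N(-1)=\cL\otimes\rho^*\omega_X$. The Koszul resolution of $\cO_N(e)$ has the term $\Lambda^i\cB^\vee(e-i)$ in degree $-i$. This term has a higher direct image only if $i\geq e+r$, and then it contributes in total degree $r-1-i\leq-1-e$. Hence $R^j\nu_*\cO_N(e)=0$ for $j>0$ and $e\geq-1$. For $e=0$ we also see that $\nu_*\cO_N$ is a quotient of $\cO_{X\times H_l}$, so it is $\cO_{\cZ_l}$. For $e=1$ we get $\nu_*\cL^{-1}=\omega$.

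The complex $0\to\cO_N(-1)\to\nu^*\cA\to\nu^*\cB\to\nu^*\cI_l\to0$ is exact, because $\cO_N(-1)$ is a subbundle and $\nu^*\cI_l$ has generic rank two. For $e=0,1$ it gives a triangle
\[
\bR\nu_*(\cO_N(-1)\otimes\cL^{-e})[1]\to\cI_l\lot\bR\nu_*\cL^{-e}\to\bR\nu_*(\nu^*\cI_l\otimes\cL^{-e})\xrightarrow{+1}.
\]
The first term is in degree $-1$ and the second is in degrees $\leq0$. So the third is a sheaf, equal to $\cI_l/\cI_l^2$ for $e=0$ and to $\cI_l\otimes\omega$ for $e=1$.

Over $H_{l-1}$, the variety $N$ is the Quot scheme of length one quotients of $\cI_{l-1}$. The deformation theory of Quot schemes (see \cite{Leh}) gives $\Hom(\Omega_-,\cG)=\Hom(\nu^*\cI_l,\cL\otimes\cG)$ for every coherent $\cG$. Thus $\Omega_-=\nu^*\cI_l\otimes\cL^{-1}$, and the second assertion follows. In the same way $\Omega^1_{H_l}\cong\pr_*(\cI_l\otimes\omega)$. So $\bR f_{+*}\Omega_-$ is abstractly isomorphic to $\Omega^1_{H_l}$. The natural map is generically an isomorphism, and an injective endomorphism of a vector bundle on a projective variety is invertible.
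\end{proof}

Let $Z=N\times_{H_{l-1}}B_{l-1}$. This is a smooth variety of dimension $3l-1$, with proper maps
\[
a\colon Z\to B_l,\quad(\xi\subset\eta,\varphi)\mapsto(\eta,\varphi),\qquad\qquad b\colon Z\to B_{l-1},\quad(\xi\subset\eta,\varphi)\mapsto(\xi,\varphi).
\]
The next result computes the cotangent sheaf of $\alpha$. It is a form of Terracini's lemma that holds at every point of $B_l$.

\begin{proposition}\label{terr}
One has $R^ia_*\Omega^1_{Z/B_{l-1}}=0$ for $i>0$, and there is an exact sequence
\[
0\to\pi^*J_l\to\Omega^1_{B_l}\xrightarrow{\ \theta\ }a_*\Omega^1_{Z/B_{l-1}}\to0 .
\]
Here $\theta$ is pull-back, and the first map sends the section defined by $s\in V$ to $ds$.
\end{proposition}

\begin{proof}
Let $\mathcal S=\Sym E_l$. By \eqref{taut} there is a locally split exact sequence on $N$,
\[
0\to\cL\otimes\rho^*L\otimes f_+^*\mathcal S\to f_+^*\mathcal S\to\Sym f_-^*E_{l-1}\to0 .
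\]
Tensor it with $\Omega_-$ and apply Lemma \ref{nested}. This gives the vanishing, and an exact sequence
\[
0\to\pi^*C_l\to\pi^*\Omega^1_{H_l}\xrightarrow{\ \theta\ }a_*\Omega^1_{Z/B_{l-1}}\to0 .
\]
So $\theta$ is surjective, and its kernel in $\Omega^1_{B_l}$ is an extension of $\Omega^1_{B_l/H_l}=\pi^*E_l$ by $\pi^*C_l$.

The functions $s\in V$ are constant on the fibers of $b$. Hence $s\mapsto ds$ defines a map $V\otimes\cO_{B_l}\to\ker\theta$, which lifts the evaluation map to $\pi^*E_l$. We claim that the induced map $\pi^*M_l\to\pi^*C_l$ is, up to sign, the natural surjection. As $\pi^*C_l$ is torsion-free, it suffices to check this over reduced schemes $\{x_1,\dots,x_l\}$. There, in local trivializations, $s=\sum\lambda_is(x_i)$, and $ds=\sum\lambda_i\,ds(x_i)$ at a point where all $s(x_i)$ vanish. This proves the claim. Thus $\ker\theta$ is the quotient of $V\otimes\cO_{B_l}$ by $\pi^*\ker(M_l\to C_l)$, which is $\pi^*J_l$.
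\end{proof}

\subsubsection{Direct images of $J_l$}
Set $\cJ_l=g_*\pi^*J_l=\bigoplus_{w\geq0}\cJ_{l,w}$, where $\cJ_{l,w}=\mu_*(J_l\otimes\Sym^wE_l)$. Fix $w$. Let $\Pi'_l$ and $\Pi''_l$ be the two copies of $X\times\Pi^{w+1}_l$ in $X^{w+2}\times X^{(l)}$ on which $x_1$, respectively $x_2$, is unconstrained. Define $\cU_l$ by the exact sequence
\begin{equation}\label{U}
0\to\cU_l\to\cO_{\Pi'_l}\oplus\cO_{\Pi''_l}\to\cO_{\Pi^{w+2}_l}\to0,
\end{equation}
where the last map is the difference of the restrictions. This sheaf does not depend on $L$. Let $\cM=\Delta_*L\boxtimes L^{\boxtimes w}$ on $X^2\times X^w$, where $\Delta$ is the diagonal. Both sheaves are equivariant for $G=\fS_2\times\fS_w$.

\begin{lemma}\label{diag}
On $X^{(l)}$ one has
\[
\bR\mu_*(J_l\otimes\Sym^wE_l)=\bR\pr_*(\cU_l\lot\cM)^G=\pr_*(\cU_l\otimes\cM)^G .
\]
In particular $R^ig_*\pi^*J_l=0$ for $i>0$.
\end{lemma}

\begin{proof}
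Let $\cI',\cI''$ be the two pull-backs of $\cI_l$ to $X^2\times H_l$. As $\cZ_l$ is flat over $H_l$, we have $\cI'\lot\cI''=\cI'\cI''=\cI'\cap\cI''$. So $\mathcal K=\cO/\cI'\cI''$ is the kernel of the surjection $\cO/\cI'\oplus\cO/\cI''\to\cO_{\cZ_l^2}$. Let $\mathcal K_w$ be its flat pull-back to $X^2\times\cZ^w_l$. Theorem \ref{haiman} gives $\bR(\mathrm{id}\times\mu)_*\mathcal K_w=\cU_l$.

On the other hand, Lemma \ref{sym2} gives $(\mathcal K\lot\cO_\Delta)^{\fS_2}=\cO/\cI_l^2$. Therefore $\bR\pr_*(\mathcal K_w\lot\cM)^G=J_l\otimes\Sym^wE_l$ on $H_l$. The projection formula now yields the first equality.

The cohomology sheaves of $\cU_l\lot\cM$ are supported on $\Pi_l^{w+2}$, which is finite over $X^{(l)}$. So the middle term lies in degrees $\leq0$, and its $\cH^0$ is the term on the right. The term on the left lies in degrees $\geq0$, which finishes the proof.
\end{proof}

\subsection{A Koszul resolution of the cone}\label{kos}

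Consider the varieties $X^r\times W_l$ with $r+l\leq k$. All of them are proper over $Y_k$. For a variety $T$, let $\QQ[T]$ be the presheaf $S\mapsto\QQ[\Hom(S,T)]$. Put
\[
\mathsf C_r=\bigoplus_{l=0}^{k-r}\bigl(\QQ[X^r\times W_l]\otimes\sgn\bigr)_{\fS_r},
\]
with the differential
\begin{equation}\label{diff}
\partial(x_1\wedge\dots\wedge x_r\otimes y)=\sum_{i=1}^r(-1)^{i-1}\,x_1\wedge\dots\widehat{x_i}\dots\wedge x_r\otimes\bigl(\iota(x_i,y)-y\bigr).
\end{equation}

\begin{proposition}\label{descent}
The augmentation $\mathsf C_\bullet\to\QQ[Y_k]$ is a quasi-isomorphism after $h$-sheafification. Consequently, for every $p$, the complex $\bR\Gamma(Y_k,\DB^p)$ is the total complex of the terms
\[
\bR\Gamma(X^r\times W_l,\DB^p)^{\sgn}[-r],\qquad r+l\leq k .
\]
\end{proposition}

\begin{proof}
Let $K\supset\CC$ be algebraically closed, and let $\varphi\in Y_k(K)$, with $\xi_\varphi$ of length $m$. Let $U$ be the $\QQ$-vector space with basis $X(K)$. By \eqref{points}, the part of $\mathsf C_\bullet(K)$ lying over $\varphi$ is
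\[
\bigoplus_{r+d\leq k-m}\Lambda^rU\otimes\Sym^dU,
\]
with the Koszul differential of the elements $x-1$, $x\in X(K)$. Filter it by $r+d$. The graded pieces are the usual Koszul complexes, which are exact for $r+d>0$. So this complex is a resolution of $\QQ$.

Now take a cycle of the augmented complex over a scheme $S$ of finite type. After an $h$-cover we may assume that $S$ is integral. We may also treat separately the terms lying over each morphism $S\to Y_k$. At the geometric generic point of $S$, the cycle is the boundary of a finite combination of points over $Y_k$. By properness these points extend to morphisms from an integral scheme $S'$ that is proper and surjective over $S$. The cycle is a boundary on $S'$, because equality of morphisms can be tested at the generic point. This proves the first assertion. The second follows by applying $\Hom(-,\mathsf I^\bullet)$.
\end{proof}

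The same proof applies to a curve with a $(2k-1)$-very ample line bundle, where $W_l=B_l$. We will use this once, for $\PP^1$.

We need the analogous complexes with coefficients. Let $T$ be a variety. Suppose that we are given quasi-coherent sheaves $\cF_{r,l}$ on $T\times X^r\times X^{(l)}$, with functorial pull-back maps along the morphisms that permute the $r$ points, forget one of them, or add one of them to the cycle. Using Godement resolutions and the transpose of \eqref{diff}, form
\[
\bT_k(\cF)=\operatorname{Tot}\bigoplus_{r+l\leq k}(\bR\pr_*\cF_{r,l})^{\sgn}[-r]\ \in\ D(T).
\]
This construction turns short exact sequences into triangles. The filtration by $r+l$ has graded pieces $\bR\pr_*K_j(\cF)$ for $0\leq j\leq k$. Here $K_j(\cF)$ is a complex of sheaves on $T\times X^{(j)}$, whose term of degree $r$ is the sign part of the finite direct image of $\cF_{r,j-r}$. In particular there is a triangle
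\begin{equation}\label{filt}
\bR\pr_*K_k(\cF)\to\bT_k(\cF)\to\bT_{k-1}(\cF)\xrightarrow{+1}.
\end{equation}
Most often $\cF_{r,l}=\cO_{X^r}\boxtimes\cF_l$ for a sequence of sheaves $\cF_l$. As $H^0(\cO_X)=\CC$, the maps that forget a point are then bijective on $\pr_*$, and so
\begin{equation}\label{H0}
\cH^0\bT_k(\cF)=\pr_*\cF_k .
\end{equation}

The basic example is $T=X^m$ and $\cF_l=\cO_{\Pi^m_l}$. Let $D^m_k\subset X^m$ be the reduced locus of tuples with at most $k$ distinct entries. For $k\geq m$, the degree zero part of the next statement corresponds to Danila's computation of sections \cite{Dan}.

\begin{proposition}\label{poly}
For all $k,m\geq0$ one has $\bT_k(\cO_{\Pi^m})=\cO_{D^m_k}$.
\end{proposition}

\begin{proof}
Write $K^m_j=K_j(\cO_{\Pi^m})$. Its terms have support finite over $X^{(j)}$, so exactness can be tested after pushing forward to $X^{(j)}$.

\begin{claim}\label{c1}
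If $j>m$, then $K^m_j$ is exact.
\end{claim}

Suppose first that $m=0$. Over the symmetric power of an affine open subset $\Spec R\subset X$, the complex is the de Rham complex with terms $\Lambda^rR\otimes\Sym^{j-r}R$, which is exact.

Now let $m\geq1$, and argue by induction on $j$. For $j=j'+j''$ with $j',j''>0$, the map $X^{(j')}\times X^{(j'')}\to X^{(j)}$ is \'etale on pairs of disjoint cycles. There $K^m_j$ pulls back to
\[
\bigoplus_{S\subset\{1,\dots,m\}}K^{|S|}_{j'}\boxtimes K^{m-|S|}_{j''},
\]
and each summand has an exact factor. So the cohomology of $K^m_j$ is supported on the small diagonal, which has codimension $2j-2$.

As $\Pi^m_0=\emptyset$, the terms lie in degrees $0\leq r\leq j-1$. By Theorem \ref{haiman}, each is a summand of $\bR f_*\mathcal V$, where $\mathcal V$ is a vector bundle and $f\colon X^r\times H_{j-r}\to X^{(j)}$ has fibers of dimension at most $j-1$. By Grothendieck duality, $\mathcal Ext^i(\bR f_*\mathcal V,\omega_{X^{(j)}})=0$ for $i>j-1$. Hence each term has depth at least $j-1$ at every scheme point of the small diagonal.

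Localize at a generic point of the support of the cohomology. The complex then agrees with its local cohomology, which lies in degrees $\geq j-1$. So it remains to show that the last differential
\[
\Lambda^{j-2}R\otimes\cO(\Pi^m_2)\to\Lambda^{j-1}R\otimes\cO(\Pi^m_1)=\Lambda^{j-1}R\otimes R
\]
is surjective. This holds because $\cO(\Pi^m_2)\to R\otimes R$ is surjective: it is dual to the closed embedding $(x,y)\mapsto(y,\dots,y,x+y)$. The claim follows.

\begin{claim}\label{c2}
For all $j$ and $m$, one has $\cH^i(K^m_j)=0$ for $i>0$.
\end{claim}

We use induction on $m$, and by Claim \ref{c1} we may assume that $j\leq m$. On $X^m\times H_l$, take the tensor product of the $m$ pull-backs of the complex $\cO\to\cO_{\cZ_l}$, placed in degrees $0$ and $1$. By flatness it has cohomology only in degree zero. By Theorem \ref{haiman}, its derived direct image on $X^m\times X^{(l)}$ is a complex $\mathcal C_l$ whose term of degree $t$ is a sum of $\binom mt$ copies of $\cO_{X^{m-t}}\boxtimes\cO_{\Pi^t_l}$, with the factors suitably permuted. The bound on the fibers of $\mu$ shows that $\mathcal C_l$ has cohomology in degrees $\leq l$.

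Therefore the total complex of $K_j(\mathcal C)$ has cohomology in degrees $\leq j\leq m$. It contains $K^m_j[-m]$ as a subcomplex. By induction, the quotient has cohomology in degrees $\leq m-1$. The long exact sequence proves the claim.

\smallskip
A section of $\cH^0(K^m_j)$ is a function on the reduced scheme $\Pi^m_j$ that vanishes whenever $\Supp c\not\subset\{x_1,\dots,x_m\}$. So this sheaf has support finite over $X^m$. By Claim \ref{c2} and \eqref{filt}, every $\bT_k(\cO_{\Pi^m})$ is a sheaf, and the maps $\bT_k\to\bT_{k-1}$ are surjective. By \eqref{H0} this sheaf is $\pr_*\cO_{\Pi^m_k}$.

For $k\geq m$, the reduced scheme $\Pi^m_k$ maps onto the normal variety $X^m$ with connected fibers, so $\pr_*\cO_{\Pi^m_k}=\cO_{X^m}$. It follows that $\cO_{X^m}\to\pr_*\cO_{\Pi^m_k}$ is surjective for every $k$. Its kernel is the ideal of the image $D^m_k$.
\end{proof}

\section{Du Bois complexes of secant varieties}\label{db}

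\subsection{Secant varieties are pre-\texorpdfstring{$1$}{1}-Du Bois}

The goal of this subsection is the following statement about the cone. Its part concerning $p=0$ recovers the normality and the Du Bois property in Theorem \ref{clps}.

\begin{theorem}\label{cone}
The cone $Y_k$ is normal, and $H^i(Y_k,\DB^p_{Y_k})=0$ for $i>0$ and $p=0,1$. Pull-back to $B_k$ gives an isomorphism
\[
\DB^1_{Y_k}\cong\alpha_*\pi^*J_k .
\]
\end{theorem}

We begin with the terms of the Koszul resolution.

\begin{proposition}\label{W}
For $1\leq l\leq k$, the variety $W_l$ is pre-$1$-Du Bois. There is an exact sequence
\[
0\to\cJ_l\to\Omega^{[1]}_{W_l}\to\iota_*(\Omega^1_X\boxtimes\cO_{W_{l-1}})\to0,
\]
in which the last map is the component of $\iota^*$ along $X$.
\end{proposition}

\begin{proof}
The map $b'=(\rho,b)\colon Z\to X\times B_{l-1}$ is a proper birational morphism of smooth varieties, and
\begin{equation}\label{square}
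g\circ a=\iota\circ(\mathrm{id}\times g)\circ b' .
\end{equation}
Define $\cG$ by the triangle
\[
\cG\to\bR g_*\Omega^1_{B_l}\to\bR(ga)_*\Omega^1_{Z/X\times B_{l-1}}\xrightarrow{+1}.
\]
Proposition \ref{terr} and the exact sequence $0\to\rho^*\Omega^1_X\to\Omega^1_{Z/B_{l-1}}\to\Omega^1_{Z/X\times B_{l-1}}\to0$ give, by the octahedral axiom, a triangle
\[
\bR g_*\pi^*J_l\to\cG\to\bR(ga)_*\rho^*\Omega^1_X\xrightarrow{+1}.
\]
The first term is $\cJ_l$, by Lemma \ref{diag}. The third is $\iota_*(\Omega^1_X\boxtimes\cO_{W_{l-1}})$, by \eqref{square} and because $W_{l-1}$ has rational singularities. Hence $\cG$ is a sheaf, and by its definition it is a subsheaf of $g_*\Omega^1_{B_l}$.

By \eqref{square} and functoriality, the pull-back $\DB^1_{W_l}\to\bR(ga)_*\Omega^1_Z$ factors through the direct image of $\Omega^1_{X\times B_{l-1}}$. Its composite with the map to relative forms is therefore zero. So $\DB^1_{W_l}\to\bR g_*\Omega^1_{B_l}$ lifts to $\cG$. The composite
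\[
\cH^0(\DB^1_{W_l})\to\DB^1_{W_l}\to\cG\subset g_*\Omega^1_{B_l}
\]
is an isomorphism by Theorem \ref{known}(1). Thus $\cG=\Omega^{[1]}_{W_l}$, and the first arrow has a left inverse. Now Theorem \ref{known}(2) applies. The description of the last map can be checked over reduced cycles, where it is clear.
\end{proof}

\begin{lemma}\label{reduce}
Pull-back by $\iota$ maps $\cJ_l$ into $\cO_X\boxtimes\cJ_{l-1}$, and
\[
\bR\Gamma(Y_k,\DB^0)\cong\bT_k(\cO_W),\qquad\bR\Gamma(Y_k,\DB^1)\cong\bT_k(\cJ).
\]
\end{lemma}

\begin{proof}
Let $\eta$ be a section of $\cJ_l$. Then $\iota^*\eta$ has no component along $X$. Its further pull-back to $X\times X\times W_{l-2}$ is invariant under exchange of the first two factors, so it has no component along the second factor either. By Proposition \ref{W}, this means that $\iota^*\eta$ lies in $\cO_X\boxtimes\cJ_{l-1}$.

The varieties $X^r\times W_l$ have rational and pre-$1$-Du Bois singularities. So Proposition \ref{descent} gives the first isomorphism. It also identifies $\bR\Gamma(Y_k,\DB^1)$ with $\bT_k$ of the sheaves
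\[
\Omega^{[1]}_{X^r\times W_l}=(\Omega^1_{X^r}\boxtimes\cO_{W_l})\oplus(\cO_{X^r}\boxtimes\Omega^{[1]}_{W_l}).
\]
Their quotients by $\cO_{X^r}\boxtimes\cJ_l$ are
\[
\mathcal Q_{r,l}=(\Omega^1_{X^r}\boxtimes\cO_{W_l})\oplus\bigl(\cO_{X^r}\boxtimes\iota_*(\Omega^1_X\boxtimes\cO_{W_{l-1}})\bigr).
\]
It suffices to show that each $K_j(\mathcal Q)$ is exact.

For $0\leq s<j$, let $\mathcal P_s$ be the sign part, for $\fS_s$, of the direct image of $\Omega^1_X\boxtimes\cO_{X^s}\boxtimes\cO_{W_{j-1-s}}$ on $X^{(j)}$. Put $\mathcal P_{-1}=\mathcal P_j=0$. The two summands above give $K_j(\mathcal Q)^r=\mathcal P_{r-1}\oplus\mathcal P_r$. The differential does not decrease the index $s$. By \eqref{diff} and the last assertion of Proposition \ref{W}, its component from $\mathcal P_r\subset K_j(\mathcal Q)^r$ to $\mathcal P_r\subset K_j(\mathcal Q)^{r+1}$ is a nonzero multiple of the identity. So the graded pieces of the filtration by $s$ are exact.
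\end{proof}

Both complexes in Lemma \ref{reduce} are complexes of graded $\Sym V$-modules. We grade them by the exponent $w$ in $\Sym^wE_l$.

\begin{lemma}\label{fixed}
Fix $w$. If $L$ is sufficiently positive, depending on $w$, then $\bT_k(\cO_W)_w$ and $\bT_k(\cJ)_w$ have no cohomology in positive degrees, and $\Sym^wV\to H^0(\bT_k(\cO_W))_w$ is surjective.
\end{lemma}

\begin{proof}
By Proposition \ref{poly} and the projection formula,
\[
\bT_k(\cO_W)_w=\bR\Gamma(D^w_k,L^{\boxtimes w})^{\fS_w}.
\]
The assertions about $\cO_W$ follow from Serre vanishing.

Next apply $\bT_k$ to \eqref{U}, with $T=X^{w+2}$. By Proposition \ref{poly}, the last two terms become the structure sheaves of two copies of $X\times D^{w+1}_k$ and of their common subscheme $D^{w+2}_k$. The map between them is surjective. Hence $\bT_k(\cU)$ is a coherent sheaf on $X^{w+2}$, independent of $L$.

The identifications $\cJ_{l,w}=\pr_*(\cU_l\otimes\cM)^G$ of Lemma \ref{diag} respect the pull-back maps. Indeed, $\cO_X\boxtimes\cJ_{l-1,w}$ is torsion-free, so we may check this over reduced cycles. There $\cJ_{l,w}$ is generated by the sections $s_1\cdots s_w\,ds$ with $s,s_i\in V$, and both pull-back maps send such a section to the section of the same name.

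Choose a finite $G$-equivariant locally free resolution $\cM_\bullet\to\cM$. By Lemma \ref{diag}, the map $\cU_l\otimes\cM_\bullet\to\cU_l\otimes\cM$ is a quasi-isomorphism on $G$-invariant direct images, for every $l$. The projection formula therefore gives
\[
\bT_k(\cJ)_w\cong\bR\Gamma\bigl(X^{w+2},\bT_k(\cU)\lot\cM\bigr)^G .
\]
The complex $\bT_k(\cU)\lot\cM$ lies in degrees $\leq0$. Its finitely many cohomology sheaves are coherent sheaves on $X^{w+1}$, independent of $L$, twisted by $L^{\boxtimes(w+1)}$. Serre vanishing finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
We must make the positivity in Lemma \ref{fixed} independent of $w$. Choose $L$ so that the lemma holds for all $w\leq3k$. Let $\mathsf M$ be $\bT_k(\cO_W)$ or $\bT_k(\cJ)$, and accordingly let $\cF_l$ be $\cO_{H_l}$ or $J_l$. Then $\mathsf M$ has a finite filtration whose graded pieces are summands of
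\[
\bR\Gamma(X^r\times H_l,\cF_l\otimes\Sym E_l)[-r],\qquad r+l\leq k .
\]
The degree $w$ part of $\Sym E_l\lot_{\Sym V}\CC$ is $\Lambda^wM_l[w]$. Since $\dim(X^r\times H_l)+r\leq3k$, the degree $w$ part of $\mathsf M\lot_{\Sym V}\CC$ has cohomology only in degrees $\leq3k-w$.

Let $i\geq0$ be the largest index with $H^i(\mathsf M)\neq0$. Then
\[
H^i(\mathsf M)\otimes_{\Sym V}\CC=H^i(\mathsf M\lot_{\Sym V}\CC).
\]
By the graded Nakayama lemma, $H^i(\mathsf M)$ is generated in degrees $w\leq3k$. Our choice of $L$ now forces $i=0$, and Lemma \ref{reduce} gives the vanishing.

By \eqref{H0}, $H^0(\mathsf M)$ is $H^0(B_k,\cO)$ or $H^0(B_k,\pi^*J_k)$. The first of these is generated in degrees $\leq3k$, so it is a quotient of $\Sym V$ by Lemma \ref{fixed}. Thus it is the coordinate ring of $Y_k$, and $Y_k$ is normal. The second gives the formula for $\DB^1_{Y_k}$, because $Y_k$ is affine.
\end{proof}

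\begin{proof}[Proof of Theorem \ref{A}(1)]
Locally over $\sigma_k$, the punctured cone is a product $U\times\mathbb G_m$, and
\begin{equation}\label{kun}
\DB^p_{U\times\mathbb G_m}=(\DB^p_U\boxtimes\cO)\oplus(\DB^{p-1}_U\boxtimes\Omega^1).
\end{equation}
So $\sigma_k$ is pre-$p$-Du Bois at a point if and only if $Y_k$ is pre-$p$-Du Bois at the points above it. Apply Theorem \ref{cone}.
\end{proof}

\subsection{Reflexivity}

\begin{proof}[Proof of Theorem \ref{B}]
The cone $Y_k$ is normal and smooth in codimension two. By Theorem \ref{known}(1) and (3),
\[
H^0(Y_k,\Omega^{[1]})=H^0(B_k,\Omega^1)=H^0(W_k,\Omega^{[1]}).
\]
Take global sections in Proposition \ref{W}. By Theorem \ref{cone}, and the normality of $Y_{k-1}$, we get an exact sequence
\[
0\to H^0(Y_k,\DB^1)\to H^0(Y_k,\Omega^{[1]})\to H^0(\Omega^1_X)\otimes H^0(Y_{k-1},\cO).
\]
For $\eta\in H^0(\Omega^p_X)$, the symmetric form $\sum\pr_i^*\eta$ on $X^k$ induces a form $\eta^{[k]}$ on $H_k$. When $p=1$, the form $\pi^*\eta^{[k]}$ maps to $\eta\otimes1$. So the last map is surjective.

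Now restrict to the open sets $U\times\mathbb G_m$ and take $\mathbb G_m$-invariants. The first two terms have the same summand $\cO_U\,dt/t$, where $t$ is the coordinate on $\mathbb G_m$. Removing it gives the stated sequence on $\sigma_k$. This also proves the last assertion for $p=1$.

Let $p\geq2$. If $H^1(\cO_X)=H^2(\cO_X)=0$, then $\sigma_k$ has rational singularities by Theorem \ref{clps}, and every $\delta_i$ is an isomorphism by Theorem \ref{known}(1). Conversely, suppose that $\delta_1$ and $\delta_2$ are isomorphisms, and let $\eta\in H^0(\Omega^2_X)$. The pull-back of $\eta^{[k]}$ to $\PP(E_k)$ defines a reflexive form on $\sigma_k$, so it is the pull-back of an $h$-differential. It therefore vanishes on any smooth variety that is contracted to a point of $\sigma_k$. The fiber over a general point of $\sigma_{k-1}$ is the blow-up of $X$ at $k-1$ points, and there our form is the pull-back of $\eta$. Hence $\eta=0$.
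\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
The singular locus $\sigma_{k-1}$ has codimension three, so the codimension condition holds exactly for $p\leq1$. The variety $\sigma_k$ is normal and pre-$1$-Du Bois. By Theorem \ref{B}, $\DB^1_{\sigma_k}$ is reflexive if and only if $H^0(\Omega^1_X)=0$, that is, if and only if $H^1(\cO_X)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{F}]
Let $\widetilde Y$ be the blow-up of the vertex of $Y_k$. It is the total space of $\cO_{\sigma_k}(-1)$. The group $\mathbb G_m$ acts trivially on the vertex and on the exceptional divisor. So by descent for the blow-up square, $\bR\Gamma(Y_k,\DB^p)$ and $\bR\Gamma(\widetilde Y,\DB^p)$ agree in each weight $w>0$. For $p=0$, Theorem \ref{cone} gives $H^i(\cO_{\sigma_k}(w))=0$ for $i>0$. For $p=1$ there is a triangle
\[
\bR\Gamma(\sigma_k,\DB^1(w))\to\bR\Gamma(\widetilde Y,\DB^1)_w\to\bR\Gamma(\sigma_k,\cO(w))\xrightarrow{+1},
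\]
whose second map is contraction with the Euler field. This map is surjective on $H^0$, since it sends $df$ to $wf$. The first vanishing now follows from Theorem \ref{cone}. The second follows from Theorem \ref{B} and the vanishing of $H^i(\cO_{\sigma_{k-1}}(w))$.
\end{proof}

\subsection{Forms of higher degree}

Away from $\sigma_{k-2}$, the formal function argument of \cite{CS,ORS} still applies.

\begin{proposition}\label{away}
Over $Y_k\setminus Y_{k-2}$, the exceptional locus of $\alpha$ is a smooth divisor. The variety $Y_k\setminus Y_{k-2}$ is pre-$p$-Du Bois for all $p$.
\end{proposition}

\begin{proof}
We use the notation of \S\ref{sec} with $l=k$. The smooth variety $S=Y_{k-1}\setminus Y_{k-2}$ is an open subset of $B_{k-1}$. Hence $Z^\circ=b^{-1}(S)$ is a closed subscheme of $H_k\times S$, and $a$ embeds it as the reduced preimage of $S$ in $B_k$. This proves the first assertion.

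We compute the conormal bundle of $Z^\circ$ by adjunction. Omitting pull-backs, we have $\omega_{B_k}=\omega_{H_k}\otimes\det E_k$ and $\omega_Z=\omega_N\otimes\det E_{k-1}$. Since $\mu$ is crepant,
\[
\omega_N=\beta^*\omega_{X\times H_{k-1}}(F)=f_+^*\omega_{H_k}\otimes\cL^{-1}.
\]
By \eqref{taut}, the conormal bundle is therefore the pull-back of $\mathcal N=\cL^2\otimes\rho^*L$.

By Theorem \ref{known}(4), it suffices to show that the higher direct images of $\Omega^p(\log Z^\circ)(-Z^\circ)$ vanish. Filter this sheaf by powers of the ideal of $Z^\circ$, and use the residue sequence and the theorem on formal functions. We are reduced to proving $R^ib_*(\Omega^p_{Z^\circ}\otimes\mathcal N^j)=0$ for all $p$ and all $i,j\geq1$.

A point $(\xi,\varphi)\in S$ has $\xi=\xi_\varphi$. So $\varphi$ generates the dual of $H^0(L|_\xi)$ as a module, and $\xi$ is Gorenstein. Thus $S$ maps smoothly to the Gorenstein locus $H'\subset H_{k-1}$. Moreover $\Omega^p_Z$ is filtered by the pull-backs of the bundles $\Omega^{p'}_N\otimes f_-^*\Lambda^{p-p'}E_{k-1}$. By flat base change it is enough to prove that
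\begin{equation}\label{need}
R^if_{-*}(\Omega^p_N\otimes\mathcal N^j)|_{H'}=0\qquad\text{for all $p$ and all $i,j\geq1$.}
\end{equation}

Choose $d_1$ such that $\cL^2\otimes\rho^*A^{d_1}$ is $f_-$-ample. By Serre vanishing there is $j_0$ such that \eqref{need} holds for $j\geq j_0$ whenever $L-d_1A$ is nef. Over $H'$, the map $\beta$ is the blow-up of a smooth center. So $R^i\beta_*\Omega^p_N(-2jF)=0$ there for $i,j\geq1$, by Bott vanishing on its fibers. For $j<j_0$, the vanishing \eqref{need} now follows from Serre vanishing along $X$ for the finitely many sheaves $\beta_*\Omega^p_N(-2jF)$.
\end{proof}

We turn to the obstruction along $\sigma_{k-2}$. It is detected by the following device. A \emph{test square} at a point $y$ of a variety $Y$ is a commutative square of pointed varieties
\[
\begin{array}{ccc}
(\mathsf Z,o)&\longrightarrow&\mathsf B\\
\downarrow&&\downarrow\\
\mathsf B'&\longrightarrow&(Y,y)
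\end{array}
\]
in which $\mathsf Z,\mathsf B,\mathsf B'$ are smooth, and both maps out of $\mathsf Z$ have rank at most two at $o$.

Represent a class $c\in\cH^1(\DB^2_Y)_y$ by a cocycle in $\mathsf I^1$. After shrinking, it becomes a coboundary on $\mathsf B$ and on $\mathsf B'$. The difference of two primitives is a two-form $\eta$ on $\mathsf Z$, well defined up to forms pulled back from $\mathsf B$ and $\mathsf B'$. Three-forms pulled back from either of these vanish at $o$. Therefore
\[
\ell(c)=(d\eta)(o)\in\Lambda^3T_o^*\mathsf Z
\]
depends only on $c$. It is linear in $c$, it is unchanged on passing to \'etale neighborhoods, and it is compatible with pull-back along morphisms of $(Y,y)$.

Let $\mathsf B_j\cong\CC^{2j}$ be the space of pairs of polynomials $(P,Q)$ in $z$, with $Q$ monic of degree $j$ and $\deg P<j$. Expand $P/Q=\sum_{i\geq0}m_iz^{-i-1}$, and let $\mathsf H_j\subset\CC^{2j+1}$ be the closure of the set of the resulting vectors $(m_0,\dots,m_{2j})$. This Hankel variety is the cone $Y_j$ for $(\PP^1,\cO(2j))$, and $\mathsf B_j$ is an affine chart of the corresponding $B_j$. Expansion maps both $\mathsf B_2$ and $\mathsf B_1$ to $\mathsf H_2$. The \emph{standard square} at $0\in\mathsf H_2$ has $\mathsf Z=\CC^3$, with coordinates $(x,y,\lambda)$ and $o=0$, and the maps
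\[
(x,y,\lambda)\mapsto\bigl(\lambda(z-y),(z-x)(z-y)\bigr)\in\mathsf B_2,\qquad(x,y,\lambda)\mapsto(\lambda,z-x)\in\mathsf B_1 .
\]
Both have rank two at $o$.

\begin{lemma}\label{hankel}
There is a class $c\in H^1(\mathsf H_2,\DB^2)$ with $\ell(c)\neq0$ for the standard square.
\end{lemma}

\begin{proof}
Apply Proposition \ref{descent} to $(\PP^1,\cO(4))$, with $k=p=2$. The terms with $l=0$ contribute only in degree four. So, with $Z=\PP^1\times B_1$, the group $H^1(\mathsf H_2,\DB^2)$ is $H^1$ of the total complex of
\[
\bR\Gamma(B_2,\Omega^2)\oplus\bR\Gamma(B_1,\Omega^2)\to\bR\Gamma(Z,\Omega^2).
\]
The standard square is an affine chart of this diagram.

Push $\Omega^2_{B_2}\to a_*\Omega^2_Z$ forward to $(\PP^1)^{(2)}$, and take the part of weight one for $\mathbb G_m$. We get a map of vector bundles of rank six. It is an isomorphism over reduced divisors, so it is injective. Hence a global section of its cokernel $\mathcal C$ defines a class $c\in H^1(\mathsf H_2,\DB^2)$. If $\eta$ is a two-form on $Z$ representing this section near $o$, then $\ell(c)=\pm(d\eta)(o)$.

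The forms $u(x,y)\,\lambda\,dx\wedge dy$ are the local sections of the line bundle $\omega_{\PP^1\times\PP^1}\otimes\cO(4,0)=\cO(2,-2)$. Those with $u$ divisible by $x-y$ come from $B_2$. Indeed, $m_0=\lambda$ and $m_1=\lambda x$ on $Z$, the functions $1,x$ form a basis over the symmetric functions, and
\[
d(x+y)\wedge d(xy)=(x-y)\,dx\wedge dy .
\]
So sections of $\cO(2,-2)|_\Delta\cong\cO_\Delta$ give sections of $\mathcal C$. A nonzero constant gives a section represented near $o$ by $\eta=u\,\lambda\,dx\wedge dy$ with $u(0,0)\neq0$. Then $(d\eta)(o)\neq0$.
\end{proof}

We transport this class by means of continued fractions. This classical operation is also behind the local product structure of Hankel varieties used in \cite{Bro}.

\begin{proof}[Proof of Theorem \ref{D}]
In this proof $X$ has dimension $n\geq2$, and $Y_j\subset V^\vee$ is the cone over $\sigma_j$. By \eqref{kun}, it suffices to show that $\cH^1(\DB^2_{Y_k})$ is nonzero at a general point $\varphi_0\in Y_{k-2}$.

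Choose independent sections $u,v$ of $A$, and a nonzero section $f$ of $L-2kA$. Put $z=u/v$ and $s_i=fu^iv^{2k-i}\in V$. After subtracting a multiple of $v$ from $u$, we may assume that there is a point $x_0\in X$ with $s_0(x_0)\neq0$, $z(x_0)=0$ and $dz(x_0)\neq0$. Consider the linear map
\[
\mathsf m\colon V^\vee\to\CC^{2k+1},\qquad\varphi\mapsto(\varphi(s_0),\dots,\varphi(s_{2k})).
\]
It sends the functional $s\mapsto\sum\lambda_i(s/s_0)(x_i)$ to the expansion of $\sum\lambda_i/(z-z(x_i))$. So $\mathsf m(Y_k)\subset\mathsf H_k$. The point $\varphi_0$ is given by general points $x_1,\dots,x_{k-2}$ and general scalars. It corresponds to a general fraction $P_0/Q_0$ with $Q_0=\prod_{i=1}^{k-2}(z-z(x_i))$.

Given a series $\phi=\sum m_iz^{-i-1}$ with $m_0\neq0$, write
\begin{equation}\label{cf}
\phi=\frac{m_0}{z-e-\psi},\qquad e=m_1/m_0,\quad\psi=\sum_{i\geq0}m'_iz^{-i-1}.
\end{equation}
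The coefficient $m_i'$ is a regular function of $m_0^{\pm1},m_1,\dots,m_{i+2}$. If $\phi$ is a fraction with denominator of degree $j$, then $\psi$ is one with denominator of degree $j-1$. Thus $\phi\mapsto\psi$ defines a morphism $\mathsf H_j\cap\{m_0\neq0\}\to\mathsf H_{j-1}$. As $P_0/Q_0$ is general, this step can be applied to it $k-2$ times, and the result is zero. We obtain a morphism $R$ from a neighborhood of $\mathsf m(\varphi_0)$ in $\mathsf H_k$ to $\mathsf H_2$, with $R(\mathsf m(\varphi_0))=0$.

For fixed $m_0$ and $e$, the step \eqref{cf} is reversed by the $\CC[z]$-linear map
\[
(P,Q)\mapsto(m_0Q,(z-e)Q-P).
\]
Let $\Psi\colon\mathsf B_j\to\mathsf B_{j+k-2}$, for $j=1,2$, be the composite of the $k-2$ reverse steps, with the constants that occur for $P_0/Q_0$. Then $\Psi(0,z^j)=(z^jP_0,z^jQ_0)$.

Choose smooth curve germs in $X$ through $x_0,\dots,x_{k-2}$ on which $z$ is \'etale. They define a section $\tau$ of $z$ near the distinct points $z(x_0),\dots,z(x_{k-2})$. For $(P,Q)$ near $\Psi(0,z^j)$, define $\Phi(P,Q)\in V^\vee$ by
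\[
\Phi(P,Q)(s)=\sum_{Q(t)=0}\operatorname{Res}_{z=t}\Bigl(\frac{s}{s_0}(\tau(z))\,\frac{P}{Q}\,dz\Bigr).
\]
This is a morphism on an \'etale neighborhood, namely the one obtained by lifting the divisor of $Q$ to the chosen curves. It takes values in $Y_k$, as one sees when $Q$ has simple roots. It depends only on the fraction $P/Q$, and $\mathsf m\Phi(P,Q)$ is the expansion of $P/Q$.

The two images of a point of $\mathsf Z$ in the standard square differ by the factor $z-y$, and $\Psi$ preserves this relation. Hence the two maps $\Phi\Psi$ form a test square at $\varphi_0\in Y_k$, on suitable \'etale neighborhoods. Its composite with $R\circ\mathsf m$ is the standard square. For the class $c$ of Lemma \ref{hankel} we get $\ell((R\circ\mathsf m)^*c)=\ell(c)\neq0$. Thus $\cH^1(\DB^2_{Y_k})_{\varphi_0}\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
By Proposition \ref{away} and \eqref{kun}, the locus is contained in $\sigma_{k-2}$. For $k\geq3$ it contains $\sigma_{k-2}$ by Theorem \ref{D}.
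\end{proof}

\section{Failure of higher rationality}\label{rat}

As in \cite{ORS}, the obstruction comes from $(1,1)$-classes on the exceptional fibers.

\begin{proof}[Proof of Theorem \ref{E}]
It suffices to treat a general point $y\in\sigma_{k-1}$. By Proposition \ref{away}, near $y$ the resolution $t\colon\PP(E_k)\to\sigma_k$ has a smooth exceptional divisor $D$, lying over the smooth variety $\sigma_{k-1}\setminus\sigma_{k-2}$. Put $d=\dim\sigma_k$. Since $\dim\sigma_{k-1}<d-1$, Theorem \ref{known}(4) and duality give, near $y$,
\[
\bR\mathcal Hom(\DB^{d-1}_{\sigma_k},\omega^\bullet_{\sigma_k})[-d]\cong\bR t_*\Omega^1_{\PP(E_k)}(\log D).
\]
The residue sequence yields an exact sequence
\[
t_*\cO_D=\cO_{\sigma_{k-1}}\to R^1t_*\Omega^1_{\PP(E_k)}\to R^1t_*\Omega^1_{\PP(E_k)}(\log D).
\]
If $\sigma_k$ were pre-$1$-rational at $y$, the stalk of the middle term would be cyclic. Its image in $H^1(D_y,\Omega^1_{D_y})$ would then have dimension at most one, where $D_y=t^{-1}(y)_{\mathrm{red}}$ is the blow-up of $X$ at $k-1$ points.

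This image contains the first Chern class of every line bundle on $\PP(E_k)$. An ample line bundle gives a class that is positive on the exceptional curves of $D_y$. The pull-back of an ample line bundle on $X^{(k)}$ gives a nonzero class that is trivial on them. These two classes are independent, which is a contradiction.
\end{proof}

\end{document}
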